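# Binomial equations over k[[t,z]]: a short proof of strong Artin approximation, with a quadratic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rond proved that the Artin function of a system of binomial equations over $k[[t,z]]$ is bounded by a doubly exponential function, and by an affine function if the orders of the approximate solutions are fixed. We give a short elementary proof of both statements. An exact solution is obtained from an approximate one by truncating Puiseux roots and logarithms of units. For binomials of degree at most $d$ in $n$ unknowns, the proof gives the bound $d^n i^2$, in which the exponent $2$ is optimal.

## 1. Introduction

Let $k$ be a field of characteristic zero, $R=k[[t,z]]$ and $\mathfrak m=(t,z)$. We write $\operatorname{ord}$ for the $\mathfrak m$-adic order, with $\operatorname{ord}0=\infty$. A *term* is a polynomial $cX^\alpha\in k[X_1,\dots,X_n]$, where $c\in k$ may be zero. A *binomial* is a difference of two terms.

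For an ideal $I\subset k[X_1,\dots,X_n]$ and $x\in R^n$, put $I(x)=\{f(x):f\in I\}$. The *Artin function* $\beta_I(i)$ is the least $N$ such that every $x\in R^n$ with $I(x)\subset\mathfrak m^N$ is congruent modulo $\mathfrak m^i$ to a zero of $I$ in $R^n$.

### Known results

Artin [1] proved that $\beta_I(i)$ is finite. Over $k[[t]]$ the corresponding function has an affine bound, by a theorem of Greenberg [4]. Over $R$ this fails: Rond [5] showed that the Artin function of $X^2-ZY^2$ grows at least quadratically. The best general upper bound for binomial ideals that I know of is the main theorem of [6].

> **Theorem (Rond [6, Théorème 4.2]).** Let $k$ be algebraically closed of characteristic zero, and fix $n$ and $d$. Let $I\subset k[X_1,\dots,X_n]$ range over the ideals generated by binomials of degree at most $d$.
>
> (i) For each $(d_1,\dots,d_n)\in\mathbb N^n$ there are constants $a,b$, independent of $I$, with the following property. If $\operatorname{ord}x_j=d_j$ for all $j$ and $I(x)\subset\mathfrak m^{ai+b}$, then $x$ is congruent modulo $\mathfrak m^i$ to a zero of $I$.
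>
> (ii) There is a doubly exponential function of $i$, independent of $I$, that bounds $\beta_I(i)$.

The proof in [6] uses Weierstrass preparation to split the problem in two.

- The equations for the units are treated with the Eisenbud–Sturmfels theory of binomial ideals [3] and the smoothness of toric varieties away from the coordinate hyperplanes.
- The equations for the coefficients of the Weierstrass polynomials are treated with an effective version of Greenberg's theorem [6, Théorème 3.1]. That result rests on degree bounds for radicals and primary decompositions, an induction on height, and Tougeron's implicit function theorem.

The later paper [7] treats other systems with the same effective Greenberg theorem, and its bounds are again doubly exponential. The survey [8] leaves open whether the doubly exponential bound for binomial ideals is sharp.

### The result

**Theorem 1.** *Let $k$ be any field of characteristic zero, and let $I\subset k[X_1,\dots,X_n]$ be generated by binomials of degree at most $d$, where $d\ge1$. Let $i\ge1$ and $x\in R^n$. Suppose that one of the following holds:*

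*(i) for some $e\in\mathbb N$, we have $\operatorname{ord}x_j\le e$ for all $j$, and $I(x)\subset\mathfrak m^{(de+1)i}$;*

*(ii) $I(x)\subset\mathfrak m^{d^ni^2}$.*

*Then $I$ has a zero $\bar x\in R^n$ with $\bar x\equiv x \pmod{\mathfrak m^i}$. In particular,*
$$\beta_I(i)\le d^{\,n}i^2 .$$

This contains both parts of Rond's theorem. In his part (i) one can take $a=b=d\max_jd_j+1$, and in both parts the case $i=0$ follows from the case $i=1$.

What is new is the method, together with the explicit bounds and the removal of the hypothesis that $k$ is algebraically closed. We construct a *multiplicative* rounding map that moves each series only slightly and takes equal values on sufficiently close series. Such a map turns an approximate equality between two terms into an exact one. The proof uses no form of Greenberg's or Artin's theorem, no effective commutative algebra, no structure theory of binomial ideals, and no induction.

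The separation into a unit and a Weierstrass polynomial is taken from [6], and the comparison of units below is part of [6, Lemme 4.1]. The comparison of roots is a case of the classical continuity of roots over valued fields; see [2, §4]. Both comparisons are proved here in full.

### Tools

We use two textbook theorems.

**Weierstrass preparation** [10, Ch. VII, §1]. If $x\in R$ and $x(0,z)$ has finite order $D$, then $x=uP$ for a unique unit $u\in R$ and a unique monic $P\in k[[t]][z]$ with $P(0,z)=z^D$.

**Newton–Puiseux** [9, Ch. IV, §3]. Every monic polynomial in $k[[t]][z]$ splits into linear factors over $\bar k[[t^{1/q}]]$ for some $q\ge1$, where $\bar k$ is an algebraic closure of $k$.

We extend $\operatorname{ord}$ to $\bar k[[t^{1/q},z]]$ by giving $t^az^b$ degree $a+b$. The order of a product is still the sum of the orders.

## 2. Multiplicative rounding

Let
$$M=\{x\in R\setminus\{0\}:\ \operatorname{ord}x(0,z)=\operatorname{ord}x\}.$$
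This set contains $k^\times$ and is closed under multiplication.

**Lemma 2.** *For each integer $i\ge1$ there is a map $\rho:M\to R$ such that, for all $x,y\in M$:*

*(a) $\rho(xy)=\rho(x)\rho(y)$, and $\rho(c)=c$ for $c\in k^\times$;*

*(b) $\rho(x)\equiv x\pmod{\mathfrak m^i}$;*

*(c) if $x\equiv y\pmod{\mathfrak m^{si}}$ for an integer $s>\operatorname{ord}x$, then $\rho(x)=\rho(y)$.*

*Proof.* Let $x\in M$ have order $D$ and Weierstrass factorization $x=uP$. Taking the logarithm of $u/u(0,0)$ and factoring $P$, we get
$$x=c\,\exp(h)\prod_{l=1}^D(z-\xi_l),\qquad c\in k^\times,\quad h\in\mathfrak m,\quad \xi_l\in\bar k[[t^{1/q}]].\tag{1}$$
Here $c$, $h$ and the multiset of the $\xi_l$ are determined by $x$. The $D$ factors $z-\xi_l$ each have order at most $1$, and their product has order $D$. Hence $\operatorname{ord}\xi_l\ge1$ for all $l$.

Write $[g]$ for the series $g$ with all its monomials of degree $\ge i$ deleted, and define
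$$\rho(x)=c\,\exp([h])\prod_{l=1}^D\bigl(z-[\xi_l]\bigr).\tag{2}$$

To see that $\rho(x)\in R$, consider the automorphisms of $\bar k[[t^{1/q}]]$ given by $t^{1/q}\mapsto\zeta t^{1/q}$ with $\zeta^q=1$, and those given by $\operatorname{Gal}(\bar k/k)$ acting on coefficients. Their common fixed ring is $k[[t]]$. They fix $P$, so they preserve the multiset of the $\xi_l$, and they commute with $[\,\cdot\,]$. They therefore fix $\prod_l(z-[\xi_l])$, which thus lies in $k[[t]][z]$.

**(a)** When two series are multiplied, their constants $c$ multiply, their series $h$ add, and their lists of roots are concatenated. Since $[\,\cdot\,]$ is additive, $\rho$ is multiplicative. For a constant we have $h=0$ and $D=0$, so $\rho(c)=c$.

**(b)** Corresponding factors of (1) and (2) differ by series of order at least $i$. Hence so do the products.

**(c)** We have $\operatorname{ord}(x-y)\ge(D+1)i$, and therefore
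$$\operatorname{ord}(x-y)\ge D+i\qquad\text{and}\qquad\operatorname{ord}(x-y)>Di.\tag{3}$$
In particular $\operatorname{ord}y=D$, so in the Weierstrass factorization $y=vQ$ the polynomial $Q$ also has degree $D$. We show that $x$ and $y$ give the same data in (2).

*The units.* Put $g=u/v-1$. Then
$$gP=(x-y)/v+(Q-P).$$
By (3), every monomial on the right has total degree at least $D+i$ or has $z$-degree less than $D$. Suppose that $\operatorname{ord}g<i$. Then the lowest homogeneous part of $gP$ has total degree less than $D+i$. It also has $z$-degree at least $D$, because it is a nonzero multiple of the lowest homogeneous part of $P$, which contains $z^D$. This is a contradiction.

So $u/v\in1+\mathfrak m^i$ and $\log(u/v)\in\mathfrak m^i$. Thus $x$ and $y$ have the same $c$ and the same $[h]$.

*The roots.* Choose $q$ to work for both $P$ and $Q$. Let $\eta$ be a root of either polynomial, and let $w$ be a new variable. Since $\operatorname{ord}\eta\ge1$, the substitution $z=\eta+t^iw$ defines a homomorphism
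$$\varphi:R\longrightarrow\bar k[w][[t^{1/q}]]\qquad\text{with}\qquad\varphi(\mathfrak m)\subset(t).$$
By the *leading coefficient* of a nonzero element of the target we mean the coefficient of its lowest power of $t$. This is a polynomial in $w$. We have
$$\varphi(x)=\varphi(u)\prod_{l=1}^D(\eta-\xi_l+t^iw),\qquad\varphi(u)\equiv c\pmod t .$$

The factor $\eta-\xi_l+t^iw$ has $t$-order at most $i$. Its leading coefficient has degree $1$ in $w$ if $[\xi_l]=[\eta]$, and degree $0$ otherwise. So $\varphi(x)$ has $t$-order at most $Di$, and the degree of its leading coefficient is the multiplicity of $[\eta]$ among the truncated roots of $P$. The same holds for $\varphi(y)$ and $Q$.

By (3), $\varphi(x)-\varphi(y)$ has $t$-order greater than $Di$, so the two leading coefficients are equal. Hence the two multiplicities are equal. As $\eta$ was any root of $P$ or $Q$, these polynomials have the same multiset of truncated roots. Therefore $\rho(x)=\rho(y)$. ∎

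## 3. Proof of Theorem 1

We first choose an integer $s\ge1$ such that $I(x)\subset\mathfrak m^{si}$ and each index $j$ is either

- *low*, meaning $\operatorname{ord}x_j<s/d$, or
- *high*, meaning $\operatorname{ord}x_j\ge\max(s,i)$.

In case (i), take $s=de+1$, so that every index is low. In case (ii), one of the $n+1$ disjoint intervals $[d^{r-1}i,\,d^ri)$, $0\le r\le n$, contains none of the $n$ orders $\operatorname{ord}x_j$. Take $s=d^ri$ for such an $r$. Then $s\ge i$ and $si\le d^ni^2$, as required.

Since $k$ is infinite, there is $\lambda\in k$ such that, for every low $j$, the lowest homogeneous part of $x_j$ does not vanish at $(t,z)=(\lambda,1)$. The substitution $t\mapsto t+\lambda z$ is a $k$-automorphism of $R$ that preserves orders. After applying it, we may assume that $x_j\in M$ for every low $j$.

With $\rho$ as in Lemma 2, put
$$\bar x_j=\begin{cases}\rho(x_j)&\text{if $j$ is low},\\[2pt] 0&\text{if $j$ is high}.\end{cases}$$
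Then $\bar x\equiv x\pmod{\mathfrak m^i}$, by (b) and the definition of a high index.

A term $A$ of degree at most $d$ is of one of two kinds.

1. $A$ is nonzero and involves only variables of low index. Then $A(x)\in M$ and $\operatorname{ord}A(x)<s$. By (a), $A(\bar x)=\rho(A(x))$.
2. $A$ is zero or involves a variable of high index. Then $\operatorname{ord}A(x)\ge s$ and $A(\bar x)=0$.

Let $A-B$ be one of the given generators of $I$, with $A$ and $B$ terms of degree at most $d$. Since $A(x)-B(x)\in\mathfrak m^{si}\subset\mathfrak m^s$, the two terms are of the same kind. If they are of the first kind, (c) gives
$$A(\bar x)=\rho(A(x))=\rho(B(x))=B(\bar x).$$
If they are of the second kind, then $A(\bar x)=0=B(\bar x)$. So $\bar x$ is a zero of $I$. ∎

**Remark.** The arXiv version of [6] deduces (ii) from (i) by replacing every $x_j$ of order at least $i$ by $0$. That replacement can destroy the approximate equations, as $X_1-X_2^2$ at $(t^{2i-2},t^{i-1})$ shows for $i\ge2$. The pigeonhole choice of $s$ avoids this difficulty.

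## 4. Sharpness

The following examples are not needed for the proof. They show that the bounds have the right size.

**The exponent 2, and the slope in (i).** This is a variant of Rond's example [5]. Let $I=(X^2-ZY^2)$ and $2\le e\le i$. Let $p$ be the largest odd integer less than $i$, so that $p\ge i-2$. Put $\gamma=z^2-t^p$, and define $a,b\in k[t,z]$ by expanding
$$(z+\sqrt\gamma\,)^e=a+b\sqrt\gamma .$$
Then
$$a^2-\gamma b^2=(z^2-\gamma)^e=t^{pe},\qquad a(0,z)=2^{e-1}z^e,\qquad b(0,z)=2^{e-1}z^{e-1}.$$
So $(X,Y,Z)=(a,b,\gamma)$ solves the equation modulo $\mathfrak m^{e(i-2)}$, and its entries have order at most $e$.

Suppose that an exact solution $(\bar a,\bar b,\bar\gamma)$ were congruent to it modulo $\mathfrak m^i$. Since $\operatorname{ord}b<i$, we would have $\bar b\ne0$. Then $\bar\gamma=(\bar a/\bar b)^2$ would be a square in the factorial ring $R$. This is impossible, because $\bar\gamma(t,0)$ has odd order $p$.

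For this ideal, therefore, the slope $3e+1$ in Theorem 1(i) cannot be replaced by a number less than $e$, whatever constant term is added. Taking $e=i$ gives
$$i(i-2)<\beta_I(i)\le27\,i^2\qquad(i\ge2).$$
Thus the Artin function of $X^2-ZY^2$ over $k[[t,z]]$ has exactly quadratic growth.

**The factor $d^n$.** The only zero in $R^n$ of
$$I=(X_1^d-X_2,\ \dots,\ X_{n-1}^d-X_n,\ X_n^d)$$
is $0$. The point given by $x_j=t^{(i-1)d^{j-1}}$ satisfies $I(x)\subset\mathfrak m^{d^n(i-1)}$, while $x_1\notin\mathfrak m^i$. Hence $\beta_I(i)>d^n(i-1)$. Taking $i=2$ shows that any bound of the form $C(n,d)\,i^2$ valid for all $i\ge1$ must have $C(n,d)>d^n/4$.
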